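\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VR}{\operatorname{VR}}
\newcommand{\cVR}{\overline{\operatorname{VR}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\hocolim}{\operatorname*{hocolim}}

\title[Topological Models and Homotopy at Every Scale]{\v Cech closure spaces:\\ Topological Models, Descent, and Homotopy at Every Scale}
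\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
With a view to computing the higher homotopy groups of metric spaces at a fixed scale, we construct a functorial topological model of every \v Cech closure space, in which subspaces become open sets. We deduce a Seifert-van Kampen theorem in all dimensions, and characterize the covers for which it holds after every pullback. For every compact metric space $X$ and every $r\geq0$, we identify the weak homotopy type of the closure space $(X,c_r)$ with that of an explicit space of real functions on $X$. For a closed smooth Riemannian manifold $M$, we compute $\pi_1(M,c_r)$ at every scale, and show that $(M,c_r)$ is weakly equivalent to the Vietoris-Rips complex for all $r$ outside a set of Hausdorff dimension zero. This is sharp: we construct a smooth torus for which the comparison fails on $\pi_2$ at a Cantor set of scales, even after passing to the limit from above. Along the way, we determine the weak homotopy type of the circle at every scale.
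\end{abstract}
\maketitle

\section{Introduction}

A \v Cech closure structure records which points of a set are near which subsets, without asking that nearness be transitive. Topological spaces, graphs, and metric spaces observed at a fixed resolution all carry such structures, and maps from cubes give all of them homotopy groups. These groups go back to Demaria and Garbaccio Bogin \cite{DG}. They were brought to topological data analysis by Rieser \cite{Rieser}, who studied the closure operators
\[ c_r(A)=\{x\in X\mid d(x,A)\leq r\} \]
on a metric space $X$. His main results concern dimension one. He proved a Seifert-van Kampen theorem for fundamental groupoids and interior covers. For the circle of circumference $1$, he showed that $\pi_1(S^1,c_r)$ is $\Z$ for $r<\frac13$ and trivial for $r\geq\frac12$, and that the nearest neighbor map to the circular graph $(\Z_n,c_m)$ is an isomorphism on $\pi_1$ for $1\leq m<\frac n3$.

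The theory has since grown in several directions. Bubenik and Mili\'cevi\'c developed singular homology for closure spaces \cite{BM1,BM2}, Monteiro studied fundamental groupoids of limit spaces \cite{Monteiro}, and model structures on pseudotopological spaces were constructed in \cite{Rieser2,EK}. Closest to our work, Mili\'cevi\'c and Scoville \cite{MS} proved a gluing theorem for $n$-equivalences of excisive triads, and showed that a finite digraph is weakly equivalent to its directed Vietoris-Rips complex. The corresponding theorem for graphs was obtained independently by Trevi\~no-Marroqu\'in \cite{TM}. These results settle the case of point clouds. They do not determine $(X,c_r)$ for infinite $X$, where a point need not have a smallest neighborhood.

In this article, we first prove two theorems which require no local regularity. The first (Theorem \ref{thm:VK}) says that a closure space is the homotopy colimit of the finite intersections of a cover whenever every path can be cut into finitely many pieces lying in members of the cover. This condition holds for interior covers, and it is necessary if even the groupoid theorem is to survive pullback. The second (Theorem \ref{thm:function}) says that, for every compact metric space and every $r\geq 0$, the space $(X,c_r)$ is weakly equivalent to
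\[ \{u\in C(X)\mid \text{all minimizers of $u$ lie within distance $r$ of one of them}\}. \]

We then ask when Vietoris-Rips complexes suffice. There is a natural homomorphism
\[ \kappa:\pi_n(X,c_r)\to\varprojlim_{s>r}\pi_n\VR(X;s). \]
We show that it is an isomorphism for $n=1$ and $r>0$ on every compact geodesic space. On a closed smooth Riemannian manifold it is an isomorphism for all $n$ when $r$ lies outside a set of Hausdorff dimension zero, and for all $n$ and $r$ when the metric is real analytic (Theorem \ref{thm:manifold}). One would like to remove the exceptional set, but this is impossible. For a suitable smooth torus, $\kappa$ fails to be surjective for $n=2$ on a Cantor set of scales, which can be chosen to have positive Hausdorff measure for any given gauge larger than all powers (Theorem \ref{thm:torus} and Remark \ref{rem:gauge}). At such scales the function space is the only description that we obtain, and we do not decide whether $\kappa$ is injective there.

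Section 2 constructs the topological model of a general closure space. Section 3 treats the structures $c_r$, and Section 4 contains the Seifert-van Kampen theorem and the computations. We end this introduction with an example of the phenomenon which separates infinite metric spaces from graphs.

Let $r=1$, and consider the compact planar set
\begin{equation}\label{eq:ladder}
X=\{-1,0,1\}\times\{0,1,\tfrac12,\tfrac13,\dots\}.
\end{equation}
Let $\gamma_j^\pm$ be the loop which jumps through $(0,0)$, $(0,\frac1j)$, $(\pm1,\frac1j)$, $(\pm1,0)$ and back to $(0,0)$. All these loops have diameter at least $1$. However, $\gamma_j^\pm$ stays within $\sqrt{1+j^{-2}}$ of the origin, so the infinite concatenation $\gamma_1^+\gamma_1^-\gamma_2^+\gamma_2^-\cdots$ is continuous for $c_1$. At its limit point it approaches both outer columns, which are at distance $2$ from each other. Continuity for $c_r$ thus bounds a radius, and not a diameter. Example \ref{ex:ladder} shows that the difference is visible in $\pi_1$.

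\section{Topological models in $\mathbf{Cl}$}

\subsection{\v Cech closure spaces}

We recall what we need from \cite{Cech} and \cite[Sections 2 and 3]{Rieser}. A \emph{closure space} is a set $X$ with an operator $c$ on its subsets such that $c(\emptyset)=\emptyset$, $A\subset c(A)$ and $c(A\cup B)=c(A)\cup c(B)$. A set $N$ is a \emph{neighborhood} of $x$ if $x\notin c(X-N)$. The neighborhoods of $x$ form a filter $\mathcal N_x$, and neighborhoods in a subspace are the traces of these. A map $f$ is continuous iff the preimage of each neighborhood of $f(x)$ is a neighborhood of $x$. Continuous maps may be pasted along locally finite closed covers. An \emph{interior cover} is a family which contains a neighborhood of each point.

Let $I=[0,1]$. The groups $\pi_n(X,x_0)$, the fundamental groupoid $\Pi(X)$, weak equivalences, and the singular set $\Sing X$ are defined as usual, using topological cubes and simplices. As for topological spaces, pasting shows that $\Sing X$ is a Kan complex with the same homotopy groups as $X$.

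In $(X,c_r)$, the neighborhoods of $x$ are the sets containing an open ball $B(x,r+\epsilon)$ with $\epsilon>0$. Hence a map $f$ from a topological space $K$ to $(X,c_r)$ is continuous iff
\begin{equation}\label{eq:cont}
\limsup_{k'\to k}d(f(k),f(k'))\leq r\quad\text{for all }k\in K.
\end{equation}

\subsection{Centers and lifts}

Both of our models rest on the following lemma. Let $T$ be a topological space and $X$ a closure space, and suppose that each $\tau\in T$ is given a non-empty set $Z(\tau)\subset X$ of \emph{centers}. A \emph{lift} of a function $f:K\to X$ is a continuous map $F:K\to T$ with $f(k)\in Z(F(k))$ for all $k$.

\begin{lemma}\label{lem:centers}
Suppose that
\begin{enumerate}
\item if $x\in Z(\tau)$ and $N\in\mathcal N_x$, then $Z(\tau')\subset N$ for all $\tau'$ near $\tau$;
\item every continuous map $I^n\to X$ has a lift;
\item any two lifts of a map $\partial I^n\to X$ are homotopic through lifts.
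\end{enumerate}
Then every function $p:T\to X$ with $p(\tau)\in Z(\tau)$ is a weak equivalence.
\end{lemma}

\begin{proof}
By (1), any function which has a lift is continuous. In particular, $p$ is continuous. If $f$ and $f'$ have a common lift, then the function on $K\times I$ equal to $f$ at time $0$ and to $f'$ at all later times has a lift. It is therefore a homotopy, and it is stationary wherever $f=f'$.

Now let $F:\partial I^n\to T$ and $f:I^n\to X$ be continuous, with $pF=f|_{\partial I^n}$. Lift $f$, and attach a collar carrying a homotopy, given by (3), from the boundary values of this lift to $F$. We obtain an extension $G:I^n\to T$ of $F$ which lifts $f\rho$, where $\rho:I^n\to I^n$ collapses the collar and fixes the boundary. Hence $pG\simeq f\rho\simeq f$ rel $\partial I^n$. Taking $F$ constant shows that $p$ is surjective on $\pi_n$. Taking $f$ to be a null-homotopy, or a path when $n=1$, shows that $p$ is injective on $\pi_{n-1}$.
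\end{proof}

\subsection{The space of convergent filters}

\begin{definition}
For a closure space $X$, let $\Phi X$ be the set of pairs $(x,\mathcal F)$, where $\mathcal F\supset\mathcal N_x$ is a filter on $X$ all of whose members contain $x$. Give $\Phi X$ the topology with base
\[ [A]=\{(x,\mathcal F)\mid A\in\mathcal F\},\qquad A\subset X, \]
and let $p(x,\mathcal F)=x$. For a continuous map $f$ from a topological space $K$ to $X$, put
\[ \hat f(k)=\big(f(k),\{A\mid f^{-1}(A)\text{ is a neighborhood of }k\}\big)\in\Phi X. \]
\end{definition}

Note that $[A]\cap[B]=[A\cap B]$. Pushing filters forward makes $\Phi$ a functor $\mathbf{Cl}\to\mathbf{Top}$, and $p$ is natural. This topology on sets of filters is classical \cite{Day}, and a related resolution of finite spaces appears in \cite{Esch}.

\begin{theorem}\label{thm:filter}
Let $X$ be a closure space.
\begin{enumerate}
\item For each subspace $A\subset X$, the map $\Phi A\to\Phi X$ is a homeomorphism onto the open set $[A]$.
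\item The map $p:\Phi X\to X$ is a weak equivalence. So is its restriction to any open set $W$ which contains the image of $\hat f$ for every continuous $f:I^n\to X$, $n\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Filters on $A$ correspond to filters on $X$ containing $A$. Since neighborhoods in $A$ are traces and $[A]\cap[B]=[A\cap B]$, this gives (1).

For (2), apply Lemma \ref{lem:centers} to $T=W$, with $Z(x,\mathcal F)=\{x\}$. If $N\in\mathcal N_x$, then $[N]$ is a neighborhood of $(x,\mathcal F)$ and $p([N])\subset N$, which is the first condition. The set $\hat f^{-1}[A]$ is the interior of $f^{-1}(A)$, so $\hat f$ is continuous, and the second condition holds. Finally, let $F:K\to W$ be any lift of $f$. Then $F^{-1}[A]$ is an open subset of $f^{-1}(A)$, so $F^{-1}[A]\subset\hat f^{-1}[A]$. Thus every open set containing $F(k)$ contains $\hat f(k)$. It follows that $\hat f$ takes values in $W$, and that the function equal to $F$ at time $0$ and to $\hat f$ at later times is a homotopy through lifts.
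\end{proof}

\section{The closure structures $c_r$ on metric spaces}

\subsection{A function space model}

Let $X$ be a compact metric space, and let $C(X)$ be the space of continuous real functions on $X$ with the uniform norm. For $u\in C(X)$, write $\Min u$ for its set of minimizers, and put
\[ Z(u)=\{x\in\Min u\mid d(x,y)\leq r\text{ for all }y\in\Min u\}. \]
Let $T_r(X)=\{u\in C(X)\mid Z(u)\neq\emptyset\}$.

\begin{theorem}\label{thm:function}
For every compact metric space $X$ and every $r\geq0$, any function $p:T_r(X)\to(X,c_r)$ with $p(u)\in Z(u)$ is a weak equivalence.
\end{theorem}

\begin{proof}
We check the conditions of Lemma \ref{lem:centers}. By compactness, $\Min u'$ lies in any given metric neighborhood of $\Min u$ when $u'$ is close to $u$. This gives the first condition.

Let $K$ be a cube or its boundary, and let $f:K\to(X,c_r)$ be continuous. Define
\[ u_k(x)=\inf_{k'\in K}\big(|k-k'|+d(f(k'),x)\big). \]
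This is non-negative and $1$-Lipschitz in each of $k$ and $x$. The zeros of $u_k$ are the limits of sequences $f(k_j)$ with $k_j\to k$. They include $f(k)$, and they lie within $r$ of $f(k)$ by \eqref{eq:cont}. Therefore $k\mapsto u_k$ is a lift of $f$.

Let $F$ be any other lift. Since $f(k_j)\in\Min F(k_j)$, passing to the limit gives $\Min u_k\subset\Min F(k)$. Hence $(1-t)F(k)+tu_k$ has the same minimizers as $u_k$ for $0<t\leq1$, and this is a homotopy through lifts.
\end{proof}

\subsection{Approximation in Vietoris-Rips complexes}

For a metric space $X$, the simplices of $\VR(X;s)$ are the finite subsets of diameter less than $s$, and those of $\cVR(X;s)$ are the finite subsets of diameter at most $s$. We identify a complex with its realization, and write $\supp z$ for the set of vertices with positive weight at a point $z$.

Choose $\lambda(z)\in\supp z$ for each $z$. Then
\[ \lambda:\cVR(X;r)\to(X,c_r) \]
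is continuous, because it takes the open star of a vertex $x$ into the closed $r$-ball about $x$. We now construct a map in the other direction, on homotopy groups.

\begin{definition}
Let $s>r$. An \emph{$s$-approximation} of a continuous map $f:K\to(X,c_r)$ is a continuous map $G:K\to\VR(X;s)$ such that $d(x,f(k))<s$ whenever $x\in\supp G(k)$.
\end{definition}

\begin{lemma}\label{lem:approx}
Let $K$ be a compact metric space, and suppose that $f=x_0$ on a closed, possibly empty, subset $L$. Then $f$ has an $s$-approximation which equals $x_0$ on $L$ and uses only vertices in $f(K)$. Any two $s$-approximations equal to $x_0$ on $L$ are homotopic rel $L$.
\end{lemma}

\begin{proof}
Call a function $\delta:K\to(0,\infty)$ an \emph{$s$-gauge} if
\[ |k-k'|<2\delta(k)\implies d(f(k),f(k'))<s, \]
and if $B(k,\delta(k))$ misses $L$ for $k\notin L$. By \eqref{eq:cont}, there are arbitrarily small $s$-gauges. Choose finitely many points $k_i$ and a partition of unity $\varphi_i$ subordinate to the balls $B(k_i,\delta(k_i))$, and put
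\[ G_\delta(k)=\sum_i\varphi_i(k)f(k_i). \]
If $\delta$ and $\delta'$ are $s$-gauges and $B(k,\delta(k))$ meets $B(k',\delta'(k'))$, then $|k-k'|<2\max\{\delta(k),\delta'(k')\}$, so $d(f(k),f(k'))<s$. Thus $G_\delta$ is an approximation of the required kind, and the straight-line homotopy between any two maps $G_\delta$ and $G_{\delta'}$ lies in $\VR(X;s)$.

Let $G$ be any $s$-approximation equal to $x_0$ on $L$. By compactness, $G=\sum_{j=1}^mg_jx_j$ for finitely many vertices $x_j$. Replace each $g_j$ by $\max\{g_j-\frac1{2m},0\}$ and normalize, obtaining a linearly homotopic map $G'$. Choose $\delta$ smaller than the distance from $\{g_j\geq\frac1{2m}\}$ to $\{g_j=0\}$, for every $j$. If $x_j\in\supp G'(k)$ and $\varphi_i(k)>0$, then $g_j(k_i)>0$, and so $d(x_j,f(k_i))<s$. Hence $G'$ is linearly homotopic to $G_\delta$. All these homotopies are stationary on $L$.
\end{proof}

Approximations may be restricted, precomposed and concatenated. Applying the lemma to cubes and to homotopies, we obtain homomorphisms
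\[ \kappa_s:\pi_n(X,c_r)\to\pi_n\VR(X;s),\qquad \kappa:\pi_n(X,c_r)\to\varprojlim_{s>r}\pi_n\VR(X;s). \]
For $r\leq r'<s$, the map $\kappa_s$ factors through $\pi_n(X,c_{r'})$. Moreover, $\kappa_s\lambda_*$ is induced by the inclusion $\cVR(X;r)\subset\VR(X;s)$, since any map $G$ into $\cVR(X;r)$ is an $s$-approximation of $\lambda G$.

\subsection{Regular scales}

The next arguments adapt the classical comparison of singular and \v Cech homotopy for locally contractible compacta, for which see \cite{Melikhov}. Fix $r\geq0$. The \emph{excess} of a finite set $A\subset X$ is $\max\{\diam A-r,0\}$. A \emph{modulus} is a non-decreasing function $\omega:[0,\epsilon_0]\to[0,\infty)$, where $\epsilon_0>0$, with $\lim_{t\to0}\omega(t)=\omega(0)=0$.

\begin{definition}
We say that $X$ is \emph{$m$-regular at scale $r$} if there is a modulus $\omega$ with the following property. For each locally finite simplicial complex $L$ of dimension at most $m$ and each simplicial map $g:L\to\VR(X;r+\epsilon_0)$, there is a continuous map $\tilde g:L\to(X,c_r)$ with
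\[ d(\tilde g(y),g(\sigma))\leq\omega(e_\sigma)\quad\text{for every simplex $\sigma$ and every }y\in\sigma. \]
Here $g(\sigma)\subset X$ is the image of the vertex set of $\sigma$, and $e_\sigma$ is the largest excess of $g(\tau)$ over the simplices $\tau$ meeting $\sigma$.
\end{definition}

\begin{proposition}\label{prop:regular}
Let $n\geq1$. If $X$ is $(n+1)$-regular at scale $r$, then in degree $n$ the map $\kappa_s$ is injective for $r<s\leq r+\epsilon_0$, and $\kappa$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $P$ be a locally finite complex of dimension at most $n+1$, and let $G:P\to\VR(X;r+\epsilon_0)$ be continuous. Subdivide $P$ so that $G$ takes the closed star of each vertex $v$ into the open star of a vertex $g(v)$; see \cite[\S16]{Munkres}. Then $g(\tau)\subset\supp G(y)$ for all $y\in\tau$, so $g$ is simplicial. If the supports of $G$ have excess at most $e$ on a subcomplex $Q$, it follows that
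\begin{equation}\label{eq:control}
d(\tilde g(y),\supp G(y))\leq\omega(e)\quad\text{for }y\in Q.
\end{equation}
In particular, $\tilde g=x_0$ on any subcomplex where $G=x_0$.

Suppose that $\kappa_s[f]$ is trivial. Choose $s=s_1>s_2>\cdots$ tending to $r$, and $s_j$-gauges $\delta_j\leq\frac1j$ for $f$, relative to $\partial I^n$. Define $G$ on $P=I^n\times(0,2]$ as follows. At time $\frac1j$ it is $G_{\delta_j}$, between these times it is linear, and on $I^n\times[1,2]$ it is a based null-homotopy of $G_{\delta_1}$ in $\VR(X;s)$. For $t\leq\frac1j$, the support of $G(k,t)$ has diameter less than $s_j$ and lies in $f(B(k,\frac1j))$. Triangulate $P$ so that $\partial I^n\times(0,2]$, $I^n\times\{2\}$ and all the sets $I^n\times(0,\frac1j]$ are subcomplexes. By \eqref{eq:control},
\[ d\big(\tilde g(k,t),f(B(k,\tfrac1j))\big)\leq\omega(s_j-r)\quad\text{for }t\leq\tfrac1j. \]
By \eqref{eq:cont}, we may therefore extend $\tilde g$ continuously by setting $\tilde g(k,0)=f(k)$. This is a based null-homotopy of $f$, so $\kappa_s$ is injective.

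Now let $(\alpha_s)$ be an element of the limit. Take $s$ so close to $r$ that $s'=s+\omega(s-r)\leq r+\epsilon_0$, and represent $\alpha_s$ by $G:I^n\to\VR(X;s)$. By \eqref{eq:control}, $G$ is an $s'$-approximation of $\tilde g$, so $\kappa_{s'}[\tilde g]=\alpha_{s'}$. Since $\kappa_{r+\epsilon_0}$ is injective, the class $[\tilde g]$ does not depend on $s$. As $s'\to r$ when $s\to r$, we obtain $\kappa[\tilde g]=(\alpha_s)$.
\end{proof}

We give two criteria for regularity. Give $X^N$ the maximum metric, and let $D_N\subset X^N$ be the set of tuples of diameter at most $r$. If $X$ is compact, then for any $m$ there is a modulus $\eta$, with $\eta(t)\geq t$, such that
\begin{equation}\label{eq:near}
\text{each $N$-tuple of excess at most $t$ lies within $\eta(t)$ of $D_N$, for $N\leq m+1$.}
\end{equation}

\begin{proposition}\label{prop:LC}
If $X$ is compact and $D_1,\dots,D_{m+1}$ are locally contractible, then $X$ is $m$-regular at scale $r$.
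\end{proposition}

\begin{proof}
The compact spaces $D_N$ are uniformly locally contractible. We may thus enlarge $\eta$, and shrink its domain, so that any map into $D_N$ with image within $t$ of a tuple $x\in X^N$ extends over the cone on its domain, with image within $\eta(t)$ of $x$. Let $\omega$ be the iterate $\eta^{m+1}$, on an interval where it is defined.

Given $g:L\to\VR(X;r+\epsilon_0)$, let $F_v$ be the closed star of the vertex $v$ in the barycentric subdivision of $L$. For a simplex $\sigma$, put $F_\sigma=\bigcap_{v\in\sigma}F_v$. Let $D_\sigma$ be the copy of $D_{\dim\sigma+1}$ with coordinates indexed by the vertices of $\sigma$, and let $t_\sigma$ be the largest excess of $g(\tau)$ for $\tau\supset\sigma$. By downward induction on dimension, we construct continuous maps $\phi_\sigma:F_\sigma\to D_\sigma$ such that
\begin{enumerate}
\item for $\tau\supset\sigma$, the restriction $\phi_\sigma|_{F_\tau}$ is obtained from $\phi_\tau$ by deleting coordinates;
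\item the image of $\phi_\sigma$ lies within $\eta^{m+1-\dim\sigma}(t_\sigma)$ of the tuple $(g(v))_{v\in\sigma}$.
\end{enumerate}
If $\sigma$ is maximal, then $F_\sigma$ is a point and we use \eqref{eq:near}. Otherwise, $F_\sigma$ is the cone on $\bigcup_{\tau\supsetneq\sigma}F_\tau$. On this union (1) prescribes $\phi_\sigma$ consistently, with image within $\eta^{m-\dim\sigma}(t_\sigma)$ of the tuple, and we extend over the cone.

For each $y\in L$, choose $v$ with $y\in F_v$, and set $\tilde g(y)=\phi_v(y)$. Points near $y$ lie only in sets $F_w$ which contain $y$, and for these (1) gives $d(\phi_v(y),\phi_w(y))\leq r$. Hence $\tilde g$ satisfies \eqref{eq:cont}. If $y\in\sigma$, then $v$ is a vertex of $\sigma$, and (2) gives the required estimate.
\end{proof}

\begin{proposition}\label{prop:geodesic}
A compact geodesic space is $2$-regular at every scale $r>0$. Consequently, $\kappa$ is an isomorphism in degree one.
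\end{proposition}

\begin{proof}
Take $\eta$ as in \eqref{eq:near}, with $m=2$, and choose $\epsilon_0$ with $2(\eta(\epsilon_0)+\epsilon_0)\leq r$. Given $g$, we construct a continuous map $G:L\to\cVR(X;r)$. It agrees with $g$ on vertices, and on edges whose image has length at most $r$. If the image $xy$ of an edge is longer, we use instead an edge path $x,y',y$, where $y'$ lies on a geodesic from $x$ to $y$ at distance $r$ from $x$.

Let $\tau$ be a triangle whose image has excess $e$. Choose $(p_0,p_1,p_2)\in D_3$ within $\eta(e)$ of its image, and put $\rho=\eta(e)+e$. Each vertex $a$ of the edge loop $G|_{\partial\tau}$ lies within $\rho$ of some $p(a)\in\{p_0,p_1,p_2\}$. For an edge $ab$ of this loop, let $b'$ lie on a geodesic from $b$ to $a$, at distance $\min\{\rho,d(a,b)\}$ from $b$. Then $d(b',a)\leq r-\rho$ and $d(b',b)\leq\rho$. Thus $b'$ is within $r$ of each of $a$, $b$, $p(b)$ and $p(a)$, and cones off the loop through these four points. It follows that $G|_{\partial\tau}$ deforms into the simplex $\{p_0,p_1,p_2\}$. So $G$ extends over $\tau$, using only vertices within $3\rho$ of $g(\tau)$. Take $\tilde g=\lambda G$ and $\omega(t)=3(\eta(t)+t)$.
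\end{proof}

\section{Homotopy theory in all dimensions}

\subsection{A Seifert-van Kampen Theorem}

Let $\mathcal U=\{U_\alpha\}$ be a family of subsets of a closure space $X$. For a non-empty finite set $\sigma$ of indices, put $U_\sigma=\bigcap_{\alpha\in\sigma}U_\alpha$. We say that $\mathcal U$ \emph{subdivides paths} if, for every continuous $\gamma:I\to X$, there is a finite partition of $I$ into closed intervals, each of which is mapped into a member of $\mathcal U$. By the Lebesgue lemma, every interior cover has this property.

We use two results about an open cover $\{V_\alpha\}$ of an arbitrary topological space $W$. First, $\hocolim_\sigma\Sing V_\sigma\to\Sing W$ is a weak equivalence \cite{DI}. Second, if $W_0\subset W$ meets every path component of every intersection of at most three of the $V_\alpha$, then the fundamental groupoids based at $W_0$ form a coequalizer diagram as in (3) below \cite{BR}.

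\begin{theorem}\label{thm:VK}
The following are equivalent.
\begin{enumerate}
\item $\mathcal U$ subdivides paths.
\item For every continuous map of closure spaces $f:Y\to X$, the map
\[ \hocolim_\sigma\Sing f^{-1}(U_\sigma)\to\Sing Y \]
is a weak equivalence.
\item For every such $f$, the following is a coequalizer of groupoids:
\[ \bigsqcup_{\alpha,\beta}\Pi\big(f^{-1}(U_\alpha\cap U_\beta)\big)\rightrightarrows\bigsqcup_\alpha\Pi\big(f^{-1}(U_\alpha)\big)\to\Pi(Y). \]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). This condition is preserved by pullback, so we may take $Y=X$. Let $W=\bigcup_\alpha[U_\alpha]\subset\Phi X$. We claim that $\hat h(k)\in W$ for every continuous $h:I^n\to X$ and every $k\in I^n$. We use space-filling curves, a device familiar from $\Delta$-generated spaces \cite{CSW}. Choose a path $\gamma:I\to I^n$ with $\gamma(0)=k$, whose restriction to $[\frac1{j+1},\frac1j]$ is a loop at $k$ with image $\{k'\in I^n\mid\|k'-k\|_\infty\leq\frac1j\}$. By (1), $h\gamma$ maps some interval $[0,t]$, $t>0$, into some $U_\alpha$. Hence $h^{-1}(U_\alpha)$ is a neighborhood of $k$, which proves the claim.

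By Theorem \ref{thm:filter}, the maps $W\to X$ and $[U_\sigma]\to U_\sigma$ are weak equivalences, compatible with inclusions. Since the $[U_\alpha]$ form an open cover of $W$ with intersections $[U_\sigma]$, we obtain (2). For (3), let $W_0$ consist of the pairs $(x,\{A\mid x\in A\})$. Then $p$ maps $W_0\cap[U_\sigma]$ bijectively onto $U_\sigma$, and $W_0$ bijectively onto $X$. It therefore identifies the fundamental groupoids of $[U_\sigma]$ and $W$, based at $W_0$, with $\Pi(U_\sigma)$ and $\Pi(X)$, and (3) follows.

Conversely, apply (2) or (3) to a path $f:I\to X$. In either case, $0$ and $1$ are joined by a finite chain of paths in $I$, each lying in some $f^{-1}(U_\alpha)$. Their images are closed intervals covering $I$, and the endpoints of these intervals give the required partition.
\end{proof}

\begin{rem}
Restricting $W_0$ to the points over a set $X_0\subset X$ gives the theorem of \cite{Rieser}, with a set of basepoints, for all covers which subdivide paths. For two sets, (2) says that $X$ is a homotopy pushout, so the Blakers-Massey theorem applies.
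\end{rem}

For a finite graph, \cite{MS} shows that one may work with clique complexes, and these are covered as soon as every clique lies in a member of the cover. The analogous hypothesis does not suffice for compact metric spaces.

\begin{example}\label{ex:ladder}
Let $X$ be the space \eqref{eq:ladder}, with $r=1$, and let $U_\pm$ be the subsets where the first coordinate is non-negative and non-positive, respectively. They are open in the metric topology, every set of diameter less than $2$ lies in one of them, and $U_+\cap U_-$ is indiscrete for $c_1$. We claim that $\gamma=\gamma_1^+\gamma_1^-\gamma_2^+\gamma_2^-\cdots$ is not in the subgroup generated by $\pi_1(U_+)$ and $\pi_1(U_-)$.

Fix $N$. For $s$ close to $1$, the $2N$ horizontal edges at heights $1,\frac12,\dots,\frac1N$ are maximal simplices of $\VR(X;s)$. Collapsing the rest of the complex and composing with $\kappa_s$ gives a homomorphism to a free product $F_+*F_-$ of free groups on generators $x_j^\pm$, $j\leq N$. It takes $\pi_1(U_\pm)$ into $F_\pm$, and takes $\gamma$ to $x_1^+x_1^-\cdots x_N^+x_N^-$. So any factorization of $\gamma$ needs at least $2N$ factors, for every $N$, which proves the claim.

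It also follows that $T_1(X)$ cannot be replaced in Theorem \ref{thm:function} by its subspace $\{u\mid\diam\Min u\leq1\}$. Indeed, a loop in this subspace projects to a loop which lies locally in $U_+$ or in $U_-$, and such a loop is a finite product of loops in these sets.
\end{example}

\subsection{Riemannian manifolds}

Let $M$ be a closed connected smooth Riemannian manifold. For $N\geq2$, let $\Sigma_N$ be the set of values of $\diam:M^N\to\R$ at points where its Clarke subdifferential contains $0$. We use the following results.

\begin{theorem}[M\'emoli and Wang \cite{MW}]\label{thm:MW}
Each $\Sigma_N$ is compact and has Hausdorff dimension zero. If $0<r<s$ and $[r,s]\cap\Sigma_N=\emptyset$, then $\VR(M;r)\to\VR(M;s)$ is $(N-1)$-connected.
\end{theorem}

\begin{theorem}[Virk \cite{Virk}]\label{thm:Virk}
Naturally in $s>0$, the group $\pi_1\VR(M;s)$ is the quotient of $\pi_1(M)$ by the normal subgroup generated by the loops of length less than $3s$.
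\end{theorem}

\begin{theorem}\label{thm:manifold}
Let $r>0$.
\begin{enumerate}
\item The group $\pi_1(M,c_r)$ is the quotient of $\pi_1(M)$ by the normal subgroup generated by the loops of length at most $3r$.
\item If $r$ lies outside $\bigcup_N\Sigma_N$, a set of Hausdorff dimension zero, then $\lambda:\VR(M;r)\to(M,c_r)$ is a weak equivalence, and $\kappa$ is an isomorphism in every degree.
\item If $M$ and its metric are real analytic, then $\kappa$ is an isomorphism in every degree, for every $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only finitely many free homotopy classes contain a loop of length at most $3r+1$, and each has a shortest representative. So for $s>r$ close to $r$, the classes containing a loop of length less than $3s$ are those containing a loop of length at most $3r$. Now (1) follows from Proposition \ref{prop:geodesic} and Theorem \ref{thm:Virk}.

For (2), let $x\in M^N$ have diameter $r$. Since $0$ is not in the Clarke subdifferential at $x$, there is a direction in a chart about $x$ along which $\diam$ is strictly decreasing near $x$. Thus $D_N$ is locally the region on one side of the graph of a continuous function. Tuples of smaller diameter are interior points of $D_N$, so $D_N$ is locally contractible. By Propositions \ref{prop:LC} and \ref{prop:regular}, $\kappa$ is an isomorphism in each degree $n$, and $\kappa_s$ is injective for $s$ close to $r$. For $s$ close to $r$, the map $\kappa_s\lambda_*:\pi_n\VR(M;r)\to\pi_n\VR(M;s)$ is an isomorphism by Theorem \ref{thm:MW}, with $N=n+2$. Hence $\lambda_*$ is an isomorphism. Both spaces are path connected, so $\lambda$ is a weak equivalence.

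For (3), the set $D_2$ is the image of the compact semianalytic set $\{(x,v)\in TM\mid|v|\leq r\}$ under the analytic map $(x,v)\mapsto(x,\exp_xv)$. It is therefore subanalytic, and so is each $D_N$, being a finite intersection of preimages of $D_2$. Compact subanalytic sets are triangulable \cite{Hardt}, so Propositions \ref{prop:LC} and \ref{prop:regular} apply.
\end{proof}

\subsection{The circle and circular graphs}

Let $S^1=\R/\Z$, and put $r_l=\frac l{2l+1}$. We identify $(\Z_n,c_m)$ with $(Y,c_{m/n})$, where $Y=\frac1n\Z/\Z$, so that the nearest neighbor map is $\nu(x)=\frac1n\lfloor nx+\frac12\rfloor$.

By results of Adamaszek and Adams \cite[Sections 4 and 7]{AA}, the complexes $\VR(S^1;s)$ with $r_l<s\leq r_{l+1}$ are homotopy equivalent to $S^{2l+1}$, and the inclusions between them are homotopy equivalences. When $r_l<\frac mn<r_{l+1}$, the complexes $\cVR(S^1;\frac mn)$ and $\cVR(Y;\frac mn)$ also have this homotopy type. The case $l=0$ of the next corollary contains the computations of \cite{Rieser} below the scale $\frac13$, and the remaining cases cover the interval $[\frac13,\frac12)$ left open there.

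\begin{corollary}
If $r_l\leq r<r_{l+1}$, there is a weak equivalence $S^{2l+1}\to(S^1,c_r)$. If also $r<\frac mn<r_{l+1}$, then $\nu:(S^1,c_r)\to(\Z_n,c_m)$ is a weak equivalence.
\end{corollary}

\begin{proof}
The sets $D_N$ are polyhedra, so $\kappa$ is an isomorphism in every degree. Hence so is $\kappa_s$, for $r<s\leq r_{l+1}$. Choose $f:S^{2l+1}\to(S^1,c_r)$ whose $s$-approximation $G$ is a homotopy equivalence. Then $\kappa_sf_*=G_*$, and $f$ is a weak equivalence.

Now put $s=\frac mn$. If $d(x,y)\leq s$, then $d(\nu x,\nu y)\leq s$. Thus $\nu$ is continuous, and it defines a retraction $\cVR(S^1;s)\to\cVR(Y;s)$. This is a homotopy equivalence, since both complexes have the homotopy type of $S^{2l+1}$. The inclusion $\VR(S^1;s)\to\cVR(S^1;s)$ also has degree $\pm1$, because its composite with the inclusion into $\VR(S^1;r_{l+1})$ does. Finally, $\VR(Y;s')=\cVR(Y;s)$ for $s<s'\leq s+\frac1n$, so $\kappa_{s'}$ is an isomorphism for the finite space $Y$ by Propositions \ref{prop:LC} and \ref{prop:regular}. Since $\nu$ carries $s$-approximations to $s'$-approximations, the result follows.
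\end{proof}

\subsection{A torus with a Cantor set of exceptional scales}

We now show that neither the degree in Theorem \ref{thm:manifold}(1), the bound on the exceptional set in (2), nor the analyticity in (3) can be improved to give the comparison in general.

\begin{theorem}\label{thm:torus}
Let $a_0,a_1,\dots$ be positive numbers with $a_{j+1}\leq a_j/4$ and $C^ja_j\to0$ for every $C>0$. There are $\beta>0$ and a smooth Riemannian $2$-torus $M$ such that, for every $r$ in the Cantor set
\[ E=\Big\{\tfrac13\Big(1+\beta\sum_j\epsilon_ja_j\Big)\;\Big|\;\epsilon_j\in\{0,1\}\Big\}, \]
the group $\pi_2(M,c_r)$ is uncountable, and $\kappa$ is not surjective in degree two.
\end{theorem}

At these scales, $(M,c_r)$ is not weakly equivalent to $\VR(X;s)$ for any separable metric space $X$ and any $s$. Indeed, a simplicial sphere in such a complex is contiguous to one with vertices in a fixed countable dense set, so its homotopy groups are countable.

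The construction combines two known ideas. Short closed geodesics produce two-dimensional classes in Vietoris-Rips complexes \cite{Virk2}, and in shape theory an infinite sum of translates by deck transformations may fail to be represented by a map.

Let $h:\R\to[1,\frac{11}{10}]$ be smooth and of period $10$, with $|h''|\leq1$. Give $\tilde M=\R\times\R/\Z$ the metric $dt^2+h(t)^2d\theta^2$, and let $M=\tilde M/10\Z$. Fix $r\in[\frac13,\frac{11}{30})$, and call $b\in\R$ a \emph{barrier} if $h'(b)=0$ and $h(b)>3r$.

\begin{lemma}\label{lem:barrier}
A piecewise smooth loop in $\tilde M$ which meets a barrier $\{t=b\}$, and along which $\int d\theta\neq0$, has length at least $h(b)$.
\end{lemma}

\begin{proof}
Let $a=\max|t-b|$ and $\mu=\min h$ along the loop. Then $\mu\geq h(b)-a^2/2$, so
\[ \mu^2\geq h(b)^2-2h(b)(h(b)-\mu)\geq h(b)^2-h(b)a^2. \]
We have $\int|dt|\geq2a$ and $\int|d\theta|\geq1$. By Minkowski's inequality, the square of the length is at least $4a^2+\mu^2\geq h(b)^2$.
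\end{proof}

Let $b$ be a barrier and $r<s\leq h(b)/3$. For an edge $xy$ of $\VR(\tilde M;s)$, let $\Delta(x,y)\in(-\frac12,\frac12)$ be the difference of the $\theta$-coordinates. This equals $\int d\theta$ along any shortest geodesic from $x$ to $y$. The real coboundary $w=\delta\Delta$ is an integer-valued $2$-cocycle. By Lemma \ref{lem:barrier}, the vertices of a triangle with $w\neq0$ all lie strictly on one side of $\{t=b\}$.

Define $w_b$ to be $w$ on triangles with all vertices in $\{t<b\}$, and $0$ on all others. The faces of a tetrahedron share vertices, so those with $w\neq0$ all lie on the same side. Hence $w_b$ is a cocycle. Evaluating it on spheres defines a homomorphism
\[ \deg_b:\varprojlim_{s>r}\pi_2\VR(\tilde M;s)\to\Z. \]
For a sphere $f$ in $(\tilde M,c_r)$, write $\deg_bf=\deg_b\kappa[f]$. By Lemma \ref{lem:approx}, this depends only on the free homotopy class of $f$. Moreover,
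\begin{equation}\label{eq:side}
\deg_bf=0\text{ if the image of $f$ lies in $\{t<b\}$ or in $\{t>b\}$},
\end{equation}
since $f$ has an approximation on whose vertices $w_b$ is either $\delta\Delta$ or $0$.

\begin{proposition}\label{prop:torus}
If $\{t\in[0,10]\mid h(t)>3r\}$ has infinitely many components, then $\pi_2(M,c_r)$ is uncountable, and $\kappa$ is not surjective in degree two.
\end{proposition}

\begin{proof}
Each strip $\{|t-t_0|<1\}$ in $M$ is a $c_r$-neighborhood of its central circle, and its preimage consists of isometric copies at distance at least $8$ from each other. Thus $(\tilde M,c_r)\to(M,c_r)$ is a covering map of closure spaces, and has the homotopy lifting property by \cite[Section 4.3]{Rieser}. For $s<\frac12$, the map $\VR(\tilde M;s)\to\VR(M;s)$ is also a covering. Both induce isomorphisms on $\pi_2$, compatibly with $\kappa_s$, so we may work in $\tilde M$.

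Choose distinct components, with closures $J_j=[u_j,v_j]\subset(0,10)$, which converge to a point $t_\infty$. Let $b_j$ be a maximum point of $h$ on $J_j$, and put $R_j=h(b_j)/3$. Then $b_j$ is a barrier, $h(u_j)=h(v_j)=h(t_\infty)=3r$, and $R_j\to r$.

We first construct a sphere across each $J_j$. For $0\leq\rho\leq1$, define $\psi_\rho:\R/\Z\to\R/\Z$ by
\[ \psi_\rho(\tfrac i3+z)=\tfrac i3+\rho z,\qquad i\in\Z,\quad-\tfrac16\leq z<\tfrac16. \]
It goes monotonically once around the circle, with three jumps of size $(1-\rho)/3$. Put $\rho_j=1-r/R_j$, and let $(t(y),\rho(y))$, $y\in I$, traverse the polygonal path
\[ (u_j,0),\quad(u_j,\rho_j),\quad(v_j,\rho_j),\quad(v_j,0). \]
Regard $S^2$ as the suspension of $\R/\Z$. Define $f_j(y,\theta)=(t(y),\psi_{\rho(y)}(\theta))$ for $0<y<1$, and send the poles to $(u_j,0)$ and $(v_j,0)$. The jumps of $f_j$ have length at most $h(t)(1-\rho)/3\leq r$. At each pole, its limit values are three points at mutual distance at most $r$, one of which is the value there. So every point has neighborhoods whose images have diameter less than any given $s>r$. In particular, $f_j$ is continuous for $c_r$, and its restriction to the vertices of a fine triangulation defines an $s$-approximation.

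Choose this triangulation to contain the parallel on which $t=b_j$. Then $\deg_{b_j}f_j$ is the sum of $w$ over the hemisphere on which $t\leq b_j$, which is the sum of $\Delta$ along the parallel. With \eqref{eq:side}, this gives
\begin{equation}\label{eq:degrees}
\deg_{b_j}f_j=\pm1,\qquad\deg_bf_j=0\text{ for barriers }b\notin J_j.
\end{equation}
On the other hand, $f_j$ is null-homotopic in $(\tilde M,c_{R_j})$. To see this, shrink $\rho(y)$ to $0$, and then move $t(y)$ to $u_j$ within $J_j$. All jumps have length at most $R_j$ throughout, and the final map takes values in an indiscrete three-point subspace. Hence
\begin{equation}\label{eq:death}
\kappa_s[f_j]=0\quad\text{for }s>R_j.
\end{equation}

Base $f_j$ at $x_0=(t_\infty,0)$ using a segment of the line $\theta=0$. Since $\rho_j\to0$ and $h(t_\infty)=3r$, the image of the based map lies in $B(x_0,r+o(1))$ as $j\to\infty$. So for any $S\subset\mathbb N$, the possibly infinite concatenation $f_S$ of the $f_j$, $j\in S$, is continuous. Given $i$, write $[f_S]$ as a finite sum plus a tail. Since $b_i\neq t_\infty$, a sufficiently late tail lies on one side of $\{t=b_i\}$. By \eqref{eq:side} and \eqref{eq:degrees}, $\deg_{b_i}f_S\neq0$ exactly when $i\in S$. The classes $[f_S]$ are therefore all distinct.

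Finally, translate $f_j$ by $10j$ in the $t$-direction, join it to $x_0$ by a path, and call the resulting class $\alpha_j$. By \eqref{eq:death}, the sum $\xi_s=\sum_j\kappa_s\alpha_j$ is finite for every $s>r$. These sums define an element $\xi$ of the inverse limit, and $\deg_{b_j+10j}\xi=\pm1$ for all $j$ by \eqref{eq:degrees}. However, any continuous $f:S^2\to(\tilde M,c_r)$ is locally bounded, hence bounded, and so $\deg_bf=0$ for all large barriers $b$ by \eqref{eq:side}. Thus $\xi$ is not in the image of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $I_0=[0.3,0.5]$ and $I_1=[0.6,0.8]$. Choose a smooth function $\chi\geq0$, supported in $(0,1)$, with $\chi(0.2)=2$, $\chi=0$ on $I_0$ and $\chi=1$ on $I_1$. Define intervals $I_v$ for finite binary words $v$, starting from $I_\emptyset=[0,1]$, by letting $I_{v0}$ and $I_{v1}$ be the images of $I_0$ and $I_1$ under the increasing affine bijection $[0,1]\to I_v$. Let $\chi_v$ be $\chi$ transported to $I_v$, and put
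\[ h=1+\beta\sum_va_{|v|}\chi_v \]
on $[0,10]$, extended periodically. The words of length $j$ give disjointly supported terms, whose $k$-th derivatives are $O(5^{jk}a_j)$. So $h$ is smooth, and for small $\beta$ we have $h\leq\frac{11}{10}$ and $|h''|\leq1$.

Let $3r=1+\beta\sum_j\epsilon_ja_j$. Put $v=\epsilon_0\cdots\epsilon_{j-1}$ and $y_j=1+\beta\sum_{i<j}\epsilon_ia_i$, so that $y_j\leq3r\leq y_j+\frac43\beta a_j$. At the left endpoint of $I_v$ we have $h=y_j\leq3r$. At the point of $I_v$ corresponding to $0.2$ we have $h=y_j+2\beta a_j>3r$. As $j$ increases, these points alternate from left to right. Hence $\{h>3r\}$ has infinitely many components in $[0,1]$, and Proposition \ref{prop:torus} applies.
\end{proof}

\begin{rem}\label{rem:gauge}
Let $\varphi$ be an increasing homeomorphism of $[0,\infty)$ such that $\varphi(t)/t^\alpha\to\infty$ as $t\to0$, for every $\alpha>0$. Then $E$ can be chosen to have positive Hausdorff $\varphi$-measure. Indeed, put $d_j=\varphi^{-1}(2^{-j})$ and $a_j=4^{-j}\sup_{i\geq j}8^id_i$. Since $C^jd_j\to0$ for every $C$, the $a_j$ satisfy the hypotheses of Theorem \ref{thm:torus}, and $a_j\geq2^jd_j$. For large $j$, two points of $E$ which differ in one of the digits $\epsilon_0,\dots,\epsilon_j$ are at distance at least $\frac29\beta a_j\geq d_j$. So the coin-tossing measure of a set with diameter in $[d_{j+1},d_j)$ is at most $2^{-j-1}=\varphi(d_{j+1})$, and the mass distribution principle applies. In this sense, the bound on the exceptional set in Theorem \ref{thm:manifold}(2) is optimal.
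\end{rem}

\end{document}
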